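\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Non-edge-to-edge tilings of the sphere by congruent convex pentagons with general angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the tilings of the sphere by congruent convex pentagons with an irrational angle in degrees, with no assumption on the edge lengths or on how the tiles meet. Such a tiling is either edge-to-edge, and hence already known, or belongs to a single $1$-parameter family with $24$ tiles. The family is obtained by flipping one half of a pentagonal subdivision of the octahedron. Exactly one of its members has the edge combination $a^4b$. The geometric data are given in exact form.
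\end{abstract}

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent polygons have been classified. For triangles and quadrilaterals see \cite{cly1}. For pentagons, the edge combinations other than $a^4b$ were settled in \cite{wy1,wy2,awy}. The combination $a^4b$ was settled by Cheung, Luk and Yan \cite{cly2}, and independently by Liao, Shu and Wang \cite{lsw} for pentagons with an irrational angle, with the rational case in the sequel \cite{seq}. Recent extensions \cite{jlwwy,sy} allow curved edges but still require whole edges to match. Without that requirement there are results for regular polygons \cite{aehj} and for triangles \cite{daw,clw}. For congruent convex pentagons we know of no earlier classification, and of no earlier non-edge-to-edge example.

This paper keeps the hypothesis on the angles from \cite{lsw} and, for convex tiles, removes the other two hypotheses: the tiling need not be edge-to-edge, and the five edge lengths are arbitrary.

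A \emph{convex} pentagon has all its angles smaller than $\pi$. We label the five corners of the prototile by capital letters, which also denote the angle values. A \emph{vertex} is a point that is a corner of some tile. It is a \emph{half vertex} if it lies in the interior of an edge of another tile, and a \emph{full vertex} otherwise. A tiling is edge-to-edge exactly when it has no half vertex. We write $A^2B$ for a full vertex with two corners $A$ and one corner $B$, and $[BD]$ for a half vertex with corners $B,D$. The multiplicities form the \emph{type} $\bn\in\mathbb N^5$ of the vertex.

A tiling has \emph{general angles} if its vertex types do not span $\mathbb Q^5$. This holds whenever some angle is irrational in degrees, because five independent vertex equations would make all the angles rational.

\begin{theorem}\label{thm1}
For $\frac\pi8<p<\arctan(2-\sqrt2)$ there is a convex pentagon with consecutive corners $E,P,D,Q,R$ and edges $|RE|=|EP|=p$, $|PD|=|DQ|=u$, $|QR|=2p$, where
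\begin{gather*}
E=\frac\pi2,\quad D=\frac{2\pi}3,\quad \sin\frac R2=\frac{\sin\frac\pi8}{\sin p},\quad
\cos P=\frac{\frac1{\sqrt3}-\cos p\cos u}{\sin p\sin u},\quad Q=2\pi-P-R,\\
\sqrt3\cos u=\sqrt2\cos p+\sqrt{1-\cos^2p/\cos^2\tfrac\pi8}.
\end{gather*}
It admits a non-edge-to-edge tiling with $24$ tiles and vertices $24\,PQR$, $8\,D^3$, $2\,E^4$, $8\,[E^2]$.
\end{theorem}

We call this tiling a \emph{flipped subdivision}; see Figure \ref{fig}. The main result is that there are no others.

\begin{theorem}\label{thm2}
A tiling of the sphere by congruent convex pentagons with general angles is either edge-to-edge or congruent to a flipped subdivision.
\end{theorem}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.52]
\begin{scope}[xshift=-7.6cm,yshift=-1.6cm]
\draw[gray] (0,0)--(4.4,0)--(0,3.6)--cycle;
\draw (0,0)--(1.5,1.1)--(4.4,0) (1.5,1.1)--(0,3.6);
\fill (1.5,1.1) circle (0.08);
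\node at (-0.4,-0.3) {\small $M$};
\node at (4.8,-0.3) {\small $K$};
\node at (-0.4,3.9) {\small $O$};
\node at (1.8,1.5) {\scriptsize $P$};
\node at (0.85,1.25) {\scriptsize $Q$};
\node at (1.55,0.6) {\scriptsize $R$};
\end{scope}
\foreach \i in {0,1,2,3}{
\begin{scope}[xshift=4*\i cm]
\draw[line width=1.3] (-1,-0.5)--(1,0.5)--(3,-0.5);
\draw (2,0)--(2.5,1.2)--(1.5,2.2)--(1.5,3);
\draw (0,1.6)--(1,0.5) (0,1.6)--(-1.5,1.2) (0,1.6)--(1.5,2.2);
\draw (0,0)--(0.5,-1.2)--(-0.5,-2.2)--(-0.5,-3);
\draw (2,-1.6)--(3,-0.5) (2,-1.6)--(0.5,-1.2) (2,-1.6)--(3.5,-2.2);
\filldraw[fill=white] (0,0) circle (0.13) (2,0) circle (0.13);
\end{scope}}
\end{tikzpicture}
\caption{Left: the point $V$ (black) that determines the pentagon. Right: a flipped subdivision, drawn on a cylinder with the poles at the top and bottom. The thick line is the zigzag $\Gamma$, and the white dots are the half vertices.}
\label{fig}
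\end{figure}

In the notation of \cite{lsw}, an $a^4b$-pentagon has consecutive corners $\beta,\alpha,\gamma,\epsilon,\delta$, and the edge $b$ joins $\delta$ to $\epsilon$. For convex tiles, the classification in \cite{lsw} extends as follows.

\begin{corollary}\label{cor}
Up to congruence, there is exactly one non-edge-to-edge tiling of the sphere by congruent convex $a^4b$-pentagons with an irrational angle in degrees. It is the flipped subdivision with
\[
\tan^2a=8-2\sqrt2-2\sqrt6,\quad b=2a,\quad
(\alpha,\beta,\gamma,\delta,\epsilon)\approx(0.926,\tfrac12,\tfrac23,0.620,0.454)\pi .
\]
\end{corollary}

We do not settle the case of five independent vertex types, in which all angles are rational. Convexity cannot be omitted, as Section \ref{last} shows.

Several tools have earlier sources. The pentagonal subdivision is from \cite{wy1}, and its moduli are studied in \cite{lwy}. Our counting of degree $3$ vertices and our deductions along edges adapt \cite{wy1,ly}. Linear algebra on vertex types is the idea of the irrational angle lemma of \cite{lsw}, and of Rao's work in the plane \cite{rao}. Flipping a patch along a symmetric boundary is familiar from edge-to-edge tilings \cite{wy2,cly2}. The proof of Theorem \ref{thm2} does not use the edge-to-edge classification.

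\subsubsection*{Outline of the paper}
Section \ref{basic} collects the counting, matching and geometric facts. Section \ref{flip} constructs the flipped subdivisions. Section \ref{avc} shows that a half vertex leaves only four systems of vertices. They are treated in Sections \ref{s12}, \ref{s3} and \ref{s4}, and Theorem \ref{thm2} follows from Propositions \ref{p1}--\ref{p7}.

\section{Basic Facts}\label{basic}

From now on angles are in units of $\pi$ and lengths are in radians. Let $f$ be the number of tiles. Let $v_k$ and $h_k$ count the full and half vertices with $k$ corners. Convexity gives $k\ge3$ for full vertices and $k\ge2$ for half vertices. The five angles add up to $3+\frac4f$. Hence $5f=\sum k(v_k+h_k)$ and $3f+4=\sum(2v_k+h_k)$, and therefore
\begin{equation}\label{count}
f=12+\sum(2k-6)v_k+\sum(2k-3)h_k,\qquad v_3\ge f+8 .
\end{equation}
Let $S$ be the set of types of the full vertices of degree $3$. Each angle appears $f$ times, so $v_3>f$ gives the following.

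\begin{lemma}\label{pack}
At least four angles occur in $S$. No angle occurs in every member of $S$. No two angles together supply at least two corners of every member of $S$.
\end{lemma}

We write $XX'$ for the edge of a tile that leads from its corner $X$ to its corner $X'$. Two consecutive corners at a vertex, written $X|Y$, are separated by a \emph{ray}. Along the ray an edge $XX'$ \emph{faces} an edge $YY'$. If $|XX'|=|YY'|$, the ray and the two edges are \emph{matched}, and $X'|Y'$ holds at the other end. A full vertex is \emph{matched} if all its rays are. In that case every length occurs an even number of times among the edges of its corners. We refer to this as \emph{parity}.

Suppose the ray is unmatched. Then the shorter edge ends at a half vertex, where another edge continues along the same great circle. Follow this circle to the first point at which edges end on both sides. The arc obtained is a \emph{fault}. Each of its two sides is a chain of edges joined at half vertices. The last corners of the two chains are consecutive, and they form another unmatched ray. So a fault has two \emph{ends}. An edge that is an entire side of a fault is called \emph{long}.

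An angle is \emph{loose} if it occurs at some half vertex, and \emph{firm} otherwise. We use the next lemma constantly, usually without mention.

\begin{lemma}\label{ray}
\begin{enumerate}
\item An edge that starts along a ray and does not end at a half vertex is matched or long. Two facing edges that both lead to firm angles are matched.
\item There are at most as many faults as half vertices. A fault has at most one long edge.
\item If there is a half vertex but no fault, then there are at least six half vertices, and some edge has both ends at half vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the definitions. Each fault contains a half vertex in its interior, and a half vertex is interior to only one edge. This gives the second part. For the third, take an edge with a half vertex in its interior. If there is no fault, each end of this edge is interior to an edge on the opposite side, and the same is true of those edges. Continuing, we cover a great circle on both sides. Edges are shorter than $\pi$, so each side has at least three.
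\end{proof}

Suppose $E$ is the only loose angle, and let $X,Y$ be its neighbours in the prototile. Then there is a fault. Each side of a fault is a long edge or an \emph{arch}, meaning two edges joined at a half vertex. A ray $E|E$ is called a \emph{spoke}, and it is always matched. We note three consequences.
\begin{itemize}
\item If $|EX|=|EY|=p$, every fault consists of an arch and a long edge of length $2p$.
\item At $[E^2]$, if the spoke ends in $X|X$ then both ends of the arch are $Y$. If it ends in $X|Y$, then $|EX|=|EY|$ and the ends of the arch are $X$ and $Y$.
\item If all spokes end in $X|X$, then every vertex consisting only of corners $E$ is $[E^2]$.
\end{itemize}

A convex pentagon with consecutive corners $E,P,D,Q,R$ is \emph{standard} if $|EP|=|ER|$ and $|DP|=|DQ|$. We call these lengths $p$ and $u$, and put $z=|QR|$.

\begin{lemma}\label{geo1}
Suppose a standard pentagon has $p=u$ and $E<D$. Then $Q<R$. If also $z\ge2p$, then $R<P$.
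\end{lemma}

\begin{proof}
The perimeter is less than $2\pi$, so $p<\frac\pi2$. The diagonals $PR$ and $PQ$ cut off isosceles triangles with apexes $E$ and $D$. Their base angles satisfy $\psi_E>\psi_D$, and $|PR|<|PQ|<2p$. Let $P',Q',R'$ be the angles of the triangle $PQR$. Then $Q'<R'$, and $R'<P'$ if $z\ge2p$. Finally $Q=\psi_D+Q'$, $R=\psi_E+R'$ and $P=\psi_D+\psi_E+P'$.
\end{proof}

Let $OKM$ be the triangle with angles $\frac13,\frac14,\frac12$ at $O,K,M$. Its sides satisfy $|KM|=\frac\pi4$, $\cos|OM|=\sqrt{2/3}$ and $\cos|OK|=1/\sqrt3$.

\begin{lemma}\label{geo2}
Standard pentagons with $E=\frac12$, $D=\frac23$ and $P+Q+R=2$ correspond to the interior points $V$ of $OKM$, by
\[
(p,u,\tfrac z2)=(|VK|,|VO|,|VM|),\qquad (P,Q,R)=(\angle KVO,\angle OVM,\angle MVK).
\]
For such a pentagon:
\begin{enumerate}
\item if $z=2p$ or $u=2p$, then $Q<\frac12<P$;
\item if $z=2p$, then $u<2p$;
\item if $P=\frac23$, then $u\ne2p$.
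\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'$ be the midpoint of $QR$. Removing the triangle $DEM'$ leaves three triangles with apexes $P,Q,R$. They fit together around a point $V$ to form a triangle with the same sides as $DEM'$, hence a congruent one. So the angles of $DEM'$ are half of $D$, half of $E$ and half of a straight angle. The construction is reversible.

(1) Since $R<1$, it suffices to prove $Q<\frac12$, that is, $\cos u\cos\frac z2<\cos|OM|$. We have $u+p>|OK|$. If $z=2p$, the left side is less than $\cos^2\frac{|OK|}2=\frac12(1+\frac1{\sqrt3})<\sqrt{2/3}$. If $u=2p$, then $u>\frac23|OK|>|OM|$.

(2) Here $p>\frac\pi8$, and the angle $OMV$ is acute. So $\cos u>\sqrt{2/3}\cos p>\cos2p$.

(3) Suppose $u=2p$. The cosine law in $KVO$ gives $3\cos^3p-2\cos p=1/\sqrt3$. Thus $\sqrt3\cos p=\frac{1+\sqrt5}2$ and $\sin2p=\frac23$. By the sine law, the sine of the angle $OKV$ is $1/\sqrt2$. This is impossible for an interior point $V$.
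\end{proof}

\section{The flipped subdivisions}\label{flip}

\begin{proof}[Proof of Theorem \ref{thm1}]
Regard $K$, $M$, $O$ as a vertex, an edge midpoint and a face centre of the regular octahedron. Choose $V$ inside $OKM$. The images of the arcs $VK,VM,VO$ under the $24$ rotations of the octahedron tile the sphere by $24$ copies of the pentagon in Lemma \ref{geo2}. This is the pentagonal subdivision.

Call the great circle through $K$ and $M$ the equator. Eight of the rotations preserve it, and they carry the path $KVM$ to a simple closed curve $\Gamma$. They include the half turns about $K$ and $M$, so $\Gamma$ is straight at these points. Thus $\Gamma$ is a zigzag octagon whose edges have lengths $2p$ and $z$ alternately. On both sides, an edge of the first kind is covered by two tile edges and an edge of the second kind by one. Each side of $\Gamma$ holds $12$ tiles, in four triples around vertices $D^3$. Each triple has exactly one edge $QR$ on $\Gamma$.

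Now take $V$ on the perpendicular bisector of $KM$, so that $z=2p$. The reflection in this bisector exchanges $K$ and $M$. It therefore preserves $\Gamma$ and each side of $\Gamma$, and it exchanges the two kinds of edges. Apply it to the $12$ tiles on one side only. The result is a tiling with a half vertex $[E^2]$ at the midpoint of every edge of $\Gamma$.

The bisector enters the triangle at $p=\frac\pi8$ and leaves it through $OK$ at $\tan p=2-\sqrt2$. For the remaining formulas use the cosine law with
\[
M=(0,0,1),\quad K=\tfrac1{\sqrt2}(1,0,1),\quad O=\tfrac1{\sqrt3}(0,1,\sqrt2),\quad
V=(\cos h\sin\tfrac\pi8,\ \sin h,\ \cos h\cos\tfrac\pi8),
\]
where $\cos p=\cos h\cos\frac\pi8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, given Theorem \ref{thm2}]
The edges are $p,p,u,u,2p$ with $u<2p$. Four of them are equal exactly when $u=p$. Then $V$ is the circumcentre, which is proportional to $(\sqrt2-1,\sqrt3-\sqrt2,1)$ and lies inside $OKM$. So $\tan^2p=\tau:=8-2\sqrt2-2\sqrt6$, and $(\alpha,\beta,\gamma,\delta,\epsilon)=(P,E,D,R,Q)$. We find $2\cos(\pi R)=\sqrt2-(2-\sqrt2)/\tau$. The norm of $(2-\sqrt2)/\tau$ from $\mathbb Q(\sqrt2,\sqrt3)$ to $\mathbb Q$ is $\frac1{64}$. Hence $2\cos(\pi R)$ is not an algebraic integer, and $R$ is irrational.
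\end{proof}

\section{The vertices of a non-edge-to-edge tiling}\label{avc}

Until the end of Section \ref{s4}, the tiling has general angles and at least one half vertex. In particular $f>12$. The names $A,\dots,E$ carry no information about the cyclic order of the corners.

\begin{proposition}\label{p1}
The corners can be named so that one of the following holds.
\begin{itemize}
\item[\rm(I)] Every vertex is one of $A^2B$, $C^2D$, $E^3$, $B^2D^2$, $[BD]$.
\item[\rm(II)] $f=8k$ with $k\ge2$, and every vertex is one of $ABE$, $AC^2$, $BD^2$, $E^{2k}$, $[E^k]$.
\item[\rm(III)] $f=24$, $A+B+C=2$, $D=\frac23$ and $E=\frac12$.
\item[\rm(IV)] $f=8k$ with $k\ge2$, $A+B+C=2$, $D=1-\frac1{2k}$ and $E=\frac1k$.
\end{itemize}
In {\rm(III)} and {\rm(IV)}, one of the following also holds.
\begin{itemize}
\item[\rm(a)] Every vertex containing $A$, $B$ or $C$ is $ABC$, $A^2C$ or $B^2C$. The last two occur only if $A=B$.
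\item[\rm(b)] $C=D$.
\item[\rm(c)] $C=jE$ for a positive integer $j$.
\end{itemize}
In {\rm(b)} and {\rm(c)}, every vertex containing $A$ or $B$ is full and contains exactly one of each.
\end{proposition}

\begin{proof}
Fix a rational vector $\bc\ne0$ orthogonal to all vertex types. The types of all the vertices add up to $f\one$, where $\one=(1,1,1,1,1)$. So $\bc\cdot\one=0$. Let $\boldsymbol\theta$ be the vector of angles. Then $\boldsymbol\theta-\frac23\one$ is orthogonal to $S$ but not to $\one$. Hence $\one$ is not in the span of $S$, and $S$ has rank at most $3$.

Call $S$ \emph{principal} if, for some naming, its span contains $ABC$ and one of $D^3$, $D^2E$. Every member of $S$ is an affine combination of any basis chosen from $S$. The combination is convex if each basis element contains an angle that the others lack.

\case{Step 1. Rank at most $2$.}
By Lemma \ref{pack} the rank is $2$, and each of two basis elements contains an angle that the other lacks. By the same lemma they have no common angle and are not $A^2B,C^2D$. So $S$ is principal.

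\case{Step 2. A test for rank $3$.}
Here $\bc^\perp$ is spanned by $S$ and $\one$. Choose $\bg\perp S$ with $\bg\cdot\one=1$. A vertex type $\bn$ then differs from $(\bg\cdot\bn)\one$ by an element of the span of $S$. With $|\bn|=\bn\cdot\one$, this gives
\begin{equation}\label{mu}
2|\bn|-3\,\bn\cdot\boldsymbol\theta=(\bg\cdot\bn)\left(1-\tfrac{12}f\right).
\end{equation}
A half vertex $\bm$ therefore has $\bg\cdot\bm>2|\bm|-3$. With $\bw=2\cdot\one-\bg$, it satisfies
\begin{equation}\label{test}
|\bm|\ge2,\qquad \bc\cdot\bm=0,\qquad \bw\cdot\bm<3 .
\end{equation}

A \emph{triple} is a member of $S$ with three different corners. When $S$ has no triple, we form a graph on the angles by joining $X$ to $Y$ whenever $X^2Y\in S$. On each component, a vector orthogonal to $S$ either vanishes or is proportional to a vector of powers of $-2$. Call the component \emph{live} if a nonzero solution exists on it. Rank $3$ means that exactly two components are live.

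\case{Step 3. Rank $3$, and an angle $E$ does not occur in $S$.}
Take $\bg=(0,0,0,0,1)$. Then \eqref{test} forces $\bm=[E^2]$, so $c_E=0$. The span of $S$ is now the set of vectors supported on $A,B,C,D$ and orthogonal to $\bc$. So $S$ is principal as soon as one of $c_A,c_B,c_C,c_D$ is zero. This is clear if $S$ has a triple. Otherwise, if all four are nonzero, then $A,B,C,D$ form one component. Four powers of $-2$ would then add up to zero, which is impossible modulo $3$.

\case{Step 4. Rank $3$, all angles occur in $S$, and $S$ is not principal.}
We claim that $S$ contains one of the five bases in Table \ref{tab}.

\begin{table}[htp]
\centering
\caption{The non-principal cases.}\label{tab}
\smallskip
\begin{tabular}{c|l|l|l|c}
\hline
 & Basis & $\bc$ & $\bw$ & Solutions of \eqref{test}\\
\hline
1 & $A^2B,\ C^2D,\ E^3$ & $(1,-2,-1,2,0)$ & $(3,0,2,2,2)$ & $[BD]$\\
2 & $A^2B,\ B^2C,\ D^2E$ & $(1,-2,4,3,-6)$ & $(2,2,2,3,0)$ & none\\
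3 & $ABE,\ AC^2,\ BD^2$ & $(2,-2,-1,1,0)$ & $(4,2,1,2,0)$ & $[E^k]$\\
4 & $ABC,\ AD^2,\ B^2E$ & $(-4,1,3,2,-2)$ & $(4,2,0,1,2)$ & none\\
5 & $ABC,\ ADE,\ B^2D$ & $(0,1,-1,-2,2)$ & $(3,2,1,2,1)$ & none\\
\hline
\end{tabular}
\end{table}

Suppose there is no triple. The live components have sizes $2,2$ or $3,2$. Sizes $2,2$ give row 1. For sizes $3,2$, the basis consists of $D^2E$ and one of the pairs $\{A^2B,B^2C\}$, $\{A^2C,B^2C\}$, $\{A^2B,A^2C\}$. The first is row 2, the second is principal, and the third contradicts Lemma \ref{pack}.

Suppose $ABC\in S$. Then no member consists only of $D$ and $E$. If a member contains both, we may take it to be $ADE$. Some member avoids $A$, and up to symmetry it is $B^2D$ or $BCD$. The first gives row 5. The second puts $D^2E$ in the span, so $S$ would be principal.

We may now assume that no member contains both $D$ and $E$. Suppose $ABD\in S$. A member $E^2C$ or $EC^2$ would make $S$ principal. So, up to symmetry, $S$ contains one of $E^2A$, $EAB$, $EAC$, $EA^2$. In the first three cases each basis element has exactly one corner $A$. In the last, each has exactly two corners from $A,B$. Both properties pass to all of $S$, against Lemma \ref{pack}.

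Hence there is a basis consisting of $ABC$, one of $D^2X,DX^2$, and one of $E^2Y,EY^2$, with $X,Y\in\{A,B,C\}$. Lemma \ref{pack} excludes $X=Y$, and also the pair $DX^2,EY^2$. The remaining choices are rows 3 and 4 after renaming. This proves the claim. The other columns of the table follow by inspection.

In row 1, \eqref{mu} applied to $[BD]$ gives $f=24$. For a full vertex, \eqref{mu} and $\bc\cdot\bn=0$ then read $4(|\bn|-3)=2n_B-n_A=2n_D-n_C$. The solutions are the full vertices in (I).

In row 3, \eqref{mu} gives $f=8k$. So $E=\frac1k$, $A+B=2-\frac1k$ and $C+D=1+\frac1{2k}$. Every vertex satisfies $2(n_A-n_B)=n_C-n_D$. If $n_A\ne n_B$, the vertex contains $AC^2$ or $BD^2$ and so equals it. If $n_A=n_B>0$, it is $ABE$. If $n_A=n_B=0$, it consists of corners $E$, because $2-C-D$ is not a multiple of $E$. This is (II).

\case{Step 5. $S$ is principal.}
Now $A+B+C=2$ and $c_D=c_E=0$. Moreover $(D,E)$ equals $(\frac23,\frac13+\frac4f)$ or $(1-\frac4f,\frac8f)$. Any two of $A,B,C$ add up to more than $1$, and $D+E>1$.

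Suppose $c_A,c_B,c_C$ are all nonzero, say $c_A,c_B>0>c_C$. Consider a vertex other than $ABC$ that contains one of these three angles. Its corners from $A,B,C$ form $A^iC^l$ or $B^{i'}C^{l'}$. The exponents are coprime, since $A+C>1$ and $B+C>1$, so they are determined by $\bc$. If one form occurs then so does the other, because $A$ and $B$ appear equally often. From $c_A+c_B+c_C=0$ we get $l/i+l'/i'=1$. So $i=i'\ge2$ and $l+l'=i$. The two forms then have total value $2i\le4$. Hence $i=2$, and the vertices are exactly $A^2C$ and $B^2C$. This is (a).

Otherwise we may take $c_C=0$. Every vertex then has $n_A=n_B\le1$, and $n_A=0$ at half vertices. If (a) fails, some vertex consists of $A$, $B$ and copies of $D,E$ whose total value is $C<1$. This gives (b) or (c).

In all cases a half vertex consists of corners whose values are $D$ or multiples of $E$. The value $D$ is impossible, since $2D>1$ and $D+E>1$. So $1/E$ is an integer, which gives (III) or (IV).
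\end{proof}

In (b) and (c) we may assume that (a) fails, even after exchanging the names of two equal angles. A vertex containing $A$ and $B$ is then called an \emph{$AB$-vertex}. There are $f$ of them, $A$ and $B$ are firm, and neither $A|A$ nor $B|B$ occurs.

In (b) the letter $t$ stands for either $C$ or $D$. Up to symmetry, the cyclic order of the corners in (b) is one of
\begin{equation}\label{orders}
EACDB,\qquad ECABD,\qquad EABDC,\qquad EADBC .
\end{equation}

\section{Tilings with vertices $A^2B,C^2D,E^3$ or $ABE,AC^2,BD^2$}\label{s12}

\begin{proposition}\label{p2}
There is no tiling of type {\rm(I)} or {\rm(II)}.
\end{proposition}

\begin{proof}
\textbf{Type (I).} Only $B$ and $D$ can be loose, and $E$ is consecutive only with $E$. Suppose $B$ is adjacent to $E$ in the prototile. At $A^2B$, the edge $BE$ is matched or long, and the opposite side runs from $A$ to $E$. So either $AE$ is an edge with $|AE|=|BE|$, or $DE$ is an edge with $|DE|<|BE|$. The same holds with $(A,B)$ and $(C,D)$ exchanged. This excludes the pairs $\{B,D\}$, $\{B,C\}$, $\{A,D\}$ as the neighbours of $E$.

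If the neighbours are $A,B$, then $|AE|=|BE|$. Every edge leading to $E$ from a full vertex is then matched with another such edge. But $A^2B$ has three of them. The pair $C,D$ is symmetric. If the neighbours are $A,C$, then some ray of $E^3$ has $EA$ facing $EC$. This gives $A|C$, which does not occur.

\case{Type (II).}
There are $\frac f2\ge8$ vertices of each of the types $ABE$, $AC^2$, $BD^2$. The other vertices contain $4k$ corners $E$. So there are at most four half vertices and eight fault ends.

Suppose each of the three types has a matched vertex. By parity, the two edges at $A$ are equal, and the same holds at $B$ and then at $E$. The matched $ABE$ shows that these three lengths agree. So $C$ and $D$ are adjacent, and every long edge is $CD$. One of $C,D$, say $C$, is not adjacent to $E$. At the end $AC^2$ of a fault, the two edges $CD$ do not face each other. So both are long, and both face edges leading to $E$. This vertex has at most one such edge, a contradiction.

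Otherwise some type has no matched vertex. Then $f=16$, each of the eight vertices of that type is the end of exactly one fault, and there are no other fault ends. Each fault consists of a long edge and an arch through $[E^2]$.

Suppose the type is $ABE$. By parity the edges at $A$ are equal, the edges at $B$ are equal, and the edges at $E$ are unequal. So a spoke ends in $C|C$ or $D|D$. Both ends of its arch are the other neighbour of $E$, say $A$. The long edge must then be $BE$, although $B$ is not a neighbour of $E$.

Suppose the type is $AC^2$; the type $BD^2$ is symmetric. By parity the edges at $B$ are equal, the edges at $A$ are unequal, and the edges at $E$ have the same two lengths as those at $A$. The long edge is $AC$. So both ends of the arch are $C$, and the spoke ends in $D|D$. The order is thus $ECABD$, with $|ED|=|AC|=2|EC|$ and $|AB|=|BD|=|EC|$. At $ABE$, the edge $ED$ must be matched with $AC$. This gives $C|D$, which does not occur.
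\end{proof}

\section{Tilings with $D=\frac23$ and $E=\frac12$}\label{s3}

This section treats type (III). By \eqref{count} there are at most $12$ half vertices.

\begin{proposition}\label{p3}
A tiling of type {\rm(III)(a)} is a flipped subdivision.
\end{proposition}

\begin{proof}
The angle $D$ occurs only at $D^3$. The angle $E$ occurs only at $E^4$ and $[E^2]$, and it is the only loose angle.

Suppose $D$ is adjacent to $E$, and let $X$ be its other neighbour. No spoke ends in a mixed pair, so an arch that starts at $D$ ends at $D$. At $D^3$ some edge $DX$ faces an edge $DE$. Then $X$ is consecutive with $E$ or $D$, which is impossible.

So the order is $EPDQR$, with $\{P,Q,R\}=\{A,B,C\}$. All rays at $D^3$ are matched, and one of them has $DP$ facing $DQ$. Hence $|DP|=|DQ|$. Edges leading to $D$ are matched with one another. So every vertex formed by $P,Q,R$ has one corner $R$, and its other two corners are separated by their edges to $D$. Consequently every spoke ends in $P|R$, and the pentagon is standard.

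A long edge can only be $QR$, so $z=2p$. Lemma \ref{geo2} shows that the pentagon is one of those in Theorem \ref{thm1}, and that $P\ne Q$. So all the vertices formed by $P,Q,R$ are $PQR$.

At such a vertex $PD$ faces $QD$. The remaining edges are $PE,RE$ of length $p$ and $QR,RQ$ of length $2p$. So the two rays bounding $R$ are both matched or both unmatched. In the second case two faults meet at the angle $R$. A fault has $QR$ on one side and an arch with ends $P,R$ on the other. Since $R|R$ does not occur, its two corners $R$ lie on different sides. Starting from one fault, we thus obtain a path of faults of length $2p$, with the angle $R$ alternately on its left and right. Such a path is congruent to $\Gamma$.

Along either side of $\Gamma$, long edges and arches alternate. A long edge, together with the position of its corner $R$, determines a tile. That tile determines all three tiles at its vertex $D^3$. The $12$ tiles so determined on one side form a half of the subdivision or its mirror image, and they fill that side. Long edges face arches, so the tiling is the flipped subdivision.
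\end{proof}

\begin{proposition}\label{p4}
There is no further tiling of type {\rm(III)(b)}.
\end{proposition}

\begin{proof}
There are $24$ vertices $ABt$ and $8$ vertices $ttt$. The others are $E^4$ and $[E^2]$. Since (a) fails, each of $C,D$ occurs both at $ABt$ and at $ttt$. Only $E$ is loose, and $E$ is consecutive only with $E$. So an edge with firm ends that faces an edge leading to $E$ is long. We go through the orders \eqref{orders}.

\case{Case $EACDB$.}
Spokes end in $A|B$, so $|EA|=|EB|=p$. At $ttt$ all rays are matched, and exactly three edges join $C$ and $D$. So one of them is matched with $CA$ or $DB$, and by symmetry $|DC|=|DB|$. The pentagon is standard with $Q=C=\frac23$. A long edge gives $u=2p$ or $z=2p$, against Lemma \ref{geo2}(1).

\case{Case $ECABD$.}
Each of the $32$ vertices $ABt$ and $ttt$ has an odd number of edges leading to $E$, so it is the end of a fault. But there are at most $24$ fault ends.

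\case{Case $EABDC$.}
If $|EA|\ne|EC|$, all spokes end in $C|C$, and there are $12$ vertices $[E^2]$. Their $12$ spokes end at the eight vertices $ttt$, each of which can receive only one. So $|EA|=|EC|=p$.

Suppose $|DB|\ne|DC|$, and take a vertex $ttt$ containing $D$. Its edge $DB$ can only face $CE$, so $|DB|=2p$. Of the three edges joining $C$ and $D$, one must also face $CE$. So $|DC|=2p$ too, a contradiction.

Hence the pentagon is standard with $P=C=\frac23$. By Lemma \ref{geo2}(3), $u\ne2p$, and so the long edge is $AB$ and $z=2p$. At a vertex $ABD$, the three edges $BD,DB,DC$ can now face only one another. This is impossible.

\case{Case $EADBC$.}
At $ttt$ each corner has one edge leading to $B$, and no two of these face each other. So around the vertex, the edge $tB$ of each corner faces the other edge of the next corner. In particular no spoke ends in $C|C$. All spokes end in $A|C$, so $|EA|=|EC|=p$, and every arch has ends $A$ and $C$.

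Suppose a vertex $ttt$ contains both $C$ and $D$. Its rays give $|DB|=2p$, $|CB|=|DA|$, and either $|DB|=|DA|$ or $|CB|=2p$. The pentagon is then standard with $u=z=2p$, against Lemma \ref{geo2}(2). So $D^3$ and $C^3$ both occur. They give $|DA|=|DB|=u$ and $|CB|=2p$, and then $u<2p$.

At a vertex $ABD$, the four edges of length $u$ incident to corners $D$ are matched with one another, and $AE$ faces $BC$. Let $T$ be a tile whose corner $D$ is at such a vertex. Its corners $A$ and $B$ are consecutive with corners $D$, so they also lie at vertices $ABD$. The edge $AE$ of $T$ is thus part of an arch, and its edge $EC$ is a spoke. So its corner $C$ is consecutive with a corner $A$. But the edge $BC$ of $T$ faces an arch that starts at $A$ and so ends at $C$. Hence the corner $C$ of $T$ is also consecutive with a corner $C$. No vertex allows both.
\end{proof}

\begin{proposition}\label{p5}
There is no further tiling of type {\rm(III)(c)}.
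\end{proposition}

\begin{proof}
Here $C=E=\frac12$, and $D$ occurs only at $D^3$. Call a right corner \emph{bound} if it lies at an $AB$-vertex, and \emph{free} otherwise. There are $24$ of each kind. Since (a) fails, both $C$ and $E$ occur as bound corners. We distinguish cases by the neighbours of $D$, up to symmetry.

\case{Case: neighbours $C,E$.}
The edge $CD$ of a bound $C$ is matched or long. The opposite side runs from $A$ or $B$ to $D$. So it has at least two edges and ends with a shorter edge $ED$. By symmetry $CD$ is also shorter than $ED$, a contradiction.

\case{Case: neighbours $A,C$.}
No two edges $DA$ face each other, so every ray of $D^3$ has $DA$ facing $DC$. If the two lengths are equal, all corners $C$ are bound. If not, all lie at half vertices. Neither is allowed.

\case{Case: neighbours $A,B$.}
The order is $DACEB$. The rays of $D^3$ are matched, so every ray $A|B$ has $AD$ facing $BD$. Put $s=|CE|$, and call $AC$ and $BE$ the \emph{outer} edges. The two rays of a bound corner carry the outer edges of $A$ and $B$. Two outer edges cannot face each other on a ray between free corners, since they would end in $A|A$, $B|B$ or a forbidden ray $A|B$. Call a tile \emph{bound}, \emph{free} or \emph{mixed} according to its two right corners. There are as many bound tiles as free tiles.

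\emph{Subcase: there is a bound tile.} Its edge $CE$ must be long, and the opposite side consists of two outer edges. At the half vertex between them, $CE$ edges face each other, so the two tiles there are free. By counting, every outer edge of every free tile lies in this way along the edge $CE$ of a bound tile. It follows that $s=|AC|+|BE|$.

Two free tiles cannot share an edge at $D^3$, because the bound corner at the other end would have two edges $CE$. So there are at most $8$ free tiles, and some tile is mixed. At its bound corner, its edge $CE$ faces a shorter outer edge. That edge ends at a half vertex and belongs to a tile $T$ that is not free, hence mixed. The edge $CE$ of $T$ starts along a ray of this half vertex and ends at a bound corner. It cannot face an outer edge, which is shorter and leads to a firm angle. If it faces another $CE$, it is matched and two bound corners are consecutive. This is a contradiction.

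\emph{Subcase: all tiles are mixed.} On a ray between free corners, both edges end at $AB$-vertices, so they are matched. They are not both $CE$. So one is $CE$ and the other is outer, and by symmetry $s=|BE|$. By Lemma \ref{ray}(3) there is a fault, so $|AC|\ne s$.

Take a tile with $E$ bound and $C$ free. Its edge $CA$ cannot lie on a ray between free corners. So its edge $CE$ does, and is matched with an edge $EB$. At the bound corner $E$, therefore, $EC$ faces $BE$ and $EB$ faces $AC$. Then $EB$ is long. The last edge on the opposite side is shorter than $s$, so it is $CA$. This gives a forbidden ray $A|B$.
\end{proof}

\section{Tilings with $D=1-\frac1{2k}$ and $E=\frac1k$}\label{s4}

This section treats type (IV). Exactly $f$ vertices contain $A$, $B$ or, in case (a), $C$. Any other vertex with a corner of value $D$ has exactly two such corners and one corner of value $E$. There are $\frac f2\ge8$ of these, and we call them \emph{$D^2$-vertices}. The remaining vertices are called \emph{fans}, and their total angle is $4$. So there are at most four half vertices. By Lemma \ref{ray} there is a fault, and there are at most four long edges and eight fault ends.

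\begin{lemma}\label{core}
The following conditions cannot all hold: the pentagon is standard with $p=u$ and $\{P,Q,R\}=\{A,B,C\}$; only $E$ is loose; $D|D$ occurs only at $D^2E$; and every vertex containing $Q$ or $R$ contains exactly one of each.
\end{lemma}

\begin{proof}
A fault has a long edge $QR$, so $z=2p$. By Lemma \ref{geo1}, $P>\frac23$. At an end of a fault, the edges $QR$ and $RQ$ do not face each other. So both are long and face edges leading to $E$. The vertex is therefore $PQR$, with $QR$ facing $RE$, $RQ$ facing $PE$, and $QD$ facing $PD$.

Let $T$ be a tile whose edge $QR$ is long. Its corners $Q$ and $R$ both lie at such vertices. Its edge $RE$ is part of an arch, so its edge $EP$ is a spoke. Its edge $QD$ is matched with an edge $PD$, so its corner $D$ lies at $D^2E$, where its edge $DP$ is matched with $EP$ or $ER$. Thus both corners consecutive with the corner $P$ of $T$ are $P$ or $R$. If one is $R$, the vertex also contains $Q$, and its angle sum exceeds $P+Q+R=2$. If both are $P$, the angle sum is at least $3P>2$.
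\end{proof}

\begin{proposition}\label{p6}
There is no tiling of type {\rm(IV)(a)} or {\rm(IV)(b)}.
\end{proposition}

\begin{proof}
Only $E$ is loose. At a $D^2$-vertex, an edge of $E$ is matched whenever the edge facing it leads to a firm angle.

\case{Type (a), with $D$ adjacent to $E$.}
Let $X$ and $Y$ be the other neighbours of $D$ and $E$ respectively. Consider a vertex $D^2E$. The side opposite $EY$ runs from $D$ to one of $A,B,C$. It cannot be an arch, which would contain an edge $EY$. So it is $DX$, and $|DX|=|EY|$. The side opposite $ED$ runs from $D$ to $D$ or $E$, so it is $DE$. On the third ray, $DX$ faces $DE$. Since $E|X$ does not occur, $DX$ is long and faces an arch ending with $EY$. This contradicts $|DX|=|EY|$.

\case{Type (a), with order $EPDQR$.}
Every $D^2E$ is matched. By parity $|EP|=|ER|=p$, and some edge at $D$ has length $p$. Suppose $|DN|\ne p$, where $N$ is $P$ or $Q$. Then the edges $DN$ are matched with one another, giving $\frac f2$ vertices $N^2X$. At each of them an edge joining $Q$ and $R$ faces an edge leading to $E$, as one checks for $N=P$ and for $N=Q$. Neither $Q$ nor $R$ is consecutive with $E$, so the first edge is long. This gives at least eight long edges, which is too many.

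So the pentagon is standard with $p=u$, and $z=2p$. By Lemma \ref{geo1} the angles $P,Q,R$ are distinct, so they occur only at $PQR$. Lemma \ref{core} gives a contradiction.

\medskip
In type (b) the $D^2$-vertices are $ttE$. Since (a) fails, each of $C,D$ occurs at one of them. We go through the orders \eqref{orders}.

\case{Case $EACDB$.}
A spoke ends in $A|B$, so $|EA|=|EB|=p$. There the edges $AC$ and $BD$ are matched with the two edges of a corner $t$. So that corner's partner in $\{C,D\}$ has two equal edges, and by symmetry $|DB|=|DC|$. This length is $p$, because $D$ occurs at $ttE$. The pentagon is standard with $p=u$, $z=2p$ and $Q=C\ge\frac34$. But Lemma \ref{geo1} gives $Q<\frac23$.

\case{Case $ECABD$.}
A spoke ends at $ttE$, where the other edges of the two corners $t$ are matched with the edges of $E$. By symmetry we may assume $|EC|=|ED|=|CA|=p$.

If $|DB|=p$, every long edge is $AB$. At a fault end $ABt$, both $AB$ and $BA$ are then long, but only one edge leads to $E$. So $|DB|\ne p$. Then all spokes end in $C|C$, and all arches have both ends at $D$. At a vertex $ttE$ containing $D$, the edge $DB$ must lie on the ray $t|t$. It cannot be matched, so it faces an arch. The other corner $t$ is then also $D$, and its edge $DB$ faces an edge of $E$. This is impossible.

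\case{Cases $EABDC$ and $EADBC$.}
A spoke ends in $A|C$ or $C|C$. If it ends in $A|C$, the other edges of $A$ and $C$ are matched with the edges of $B$. In both orders this makes the two edges at $D$ equal. If it ends in $C|C$, the other edges of the corners $C$ are matched with the edges of $E$. Either way $|EA|=|EC|=p$. Also some edge at $D$ has length $p$, because $D$ occurs at $ttE$.

Suppose the other edge at $D$ has length different from $p$. Then all spokes end in $C|C$, both edges at $C$ have length $p$, and all arches have both ends at $A$. So the exceptional edge leads from $D$ to $A$ or $B$, and every $ttE$ is matched. At a vertex $ttE$ containing $D$, two exceptional edges face each other. This gives $A|A$ or $B|B$, which is impossible.

So the pentagon is standard with $p=u$ and $z=2p$. For $EABDC$, Lemma \ref{core} applies with $(P,Q,R)=(C,B,A)$. For $EADBC$ we have $|CB|=2p$. At a vertex $ttE$ containing $C$, the edge $CB$ can only face the edge $CE$ of a second corner $C$. The edge $CB$ of that corner then faces an edge of $E$, which is impossible.
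\end{proof}

\begin{proposition}\label{p7}
There is no tiling of type {\rm(IV)(c)}.
\end{proposition}

\begin{proof}
Call $C$ and $E$ \emph{small}. A small corner is \emph{bound} at an $AB$-vertex and \emph{free} at a fan. The angles $A,B,D$ are firm, and $D$ is never consecutive with $A$ or $B$.

If $j=1$, there are $\frac f2$ free corners, the roles of $C$ and $E$ are symmetric, and both $ABC$ and $ABE$ occur. If $j\ge2$, then $k\ge3$, every $D^2$-vertex is $D^2E$, and at most $\frac f4$ corners $C$ are free. So there are at least $\frac{3f}4$ vertices $ABC$, and between $1$ and $\frac f4$ vertices $ABE^j$. We distinguish cases by the neighbours of $D$.

\case{Case: neighbours $C,E$.}
At an $AB$-vertex of degree $3$, the edge from the small corner to $D$ is matched or long. If it is matched, the opposite edge leads from $A$ or $B$ to the small corner of a $D^2$-vertex. There are only $\frac f2$ such edges. So there are at most $\frac f2+4$ $AB$-vertices of degree $3$. This is less than $f$, and less than $\frac{3f}4$ when $f\ge24$, a contradiction.

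\case{Case: neighbours $A,B$.}
The order is $DACEB$. Every ray $D|D$ has $DA$ matched with $DB$. An unmatched ray at a $D^2$-vertex has a long edge at $D$, so some $D^2$-vertex is matched. We may take it to be $D^2E$. The pentagon is then standard with $p=u$, and Lemma \ref{geo1} gives $A<C$. Since $A+C>1$, we get $C>\frac12$ and $j\ge2$.

Now every $D^2E$ is matched, with $EB$ facing $DA$ and $EC$ facing $DB$. Let $\mathcal X$ be the set of tiles whose $DA$ faces $EB$, and $\mathcal Y$ the set of tiles whose $DB$ faces $EC$. Let $\mathcal W$ be the set of tiles whose $E$ lies at $D^2E$. Each set has $\frac f2$ members, and $\mathcal X,\mathcal Y$ partition the tiles.

For a tile in $\mathcal W$, the corner $C$ is consecutive with $B$, hence bound. Its edge $BE$ faces $AD$, so its edge $BD$ cannot also face $AD$. Hence $\mathcal W=\mathcal Y$. The corner $B$ of such a tile lies at a vertex $ABC$ where $BE$ faces $AD$ and $BD$ faces $CE$. On the third ray, the edge $AC$ of a tile in $\mathcal X$ is matched with $CA$. So the corner $C$ of that tile is bound. Every tile in $\mathcal X$ arises in this way. Thus all corners $C$ are bound and (a) holds, a contradiction.

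\medskip
In the remaining cases the neighbours of $D$ are $A$ and a small angle $F$. Let $G$ be the other small angle, and put $\ell=|DA|$. An edge $DA$ never faces $DA$ or $FD$. So at $D^2F$, the edge $FD$ is matched with $DF$, and the ray $D|D$ has $DA$ facing $DF$.

\case{Case $DAGBF$.}
At $D^2G$, the edge $GA$ cannot face $DA$, so it faces $DF$. Hence at every $D^2$-vertex the ray $D|D$ has $DA$ facing $DF$, and the second edge $DA$ is matched with $FB$ or $GB$. There are at most four long edges, so $|DF|=\ell$. Let $\mathcal Y$ be the set of tiles whose $DF$ lies on a ray $D|D$. Their corners $F$ are bound, with $FD$ facing $AD$. Let $\mathcal X$ be the set of the other tiles. Their edges $DF$ face $FD$ or $GA$.

Suppose $DF$ faces $GA$ on an unmatched ray. Then $|GA|>\ell$, and this edge is long at every $D^2G$. So $D^2F$ occurs, and $|FB|=\ell$. The unmatched $DF$ ends at a half vertex, where $FB$ faces an edge of another small corner. This ray is matched and must end in $B|A$. So $|GA|=\ell$, a contradiction. It follows that no $F$ is free. The fans consist of corners $G$, and their rays give $|GA|=|GB|$.

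If both $D^2F$ and $D^2G$ occur, all five edges are equal and there is no fault. If only $D^2G$ occurs, all corners $F$ are bound, and (a) holds. So only $D^2F$ occurs. The edges $BF$ of the tiles in $\mathcal X$ are then matched, one to one, with the edges $AD$ of the tiles in $\mathcal Y$. An $AB$-vertex where this happens contains no $F$, since a bound $F$ needs the edge $AD$. So its edges $BG$ and $AG$ are matched with edges $GA$ or $GB$. This makes the corners $G$ of both tiles bound. Thus no $G$ is free either, and there are no fans, a contradiction.

\case{Case $DABGF$.}
We first show that
\begin{equation}\label{eq}
|DF|=|FG|=|GB|=\ell .
\end{equation}

Let $j\ge2$. If $F=E$, every $D^2E$ has $DA$ facing $DE$. These edges are matched, since there are at most four long edges. This gives $\frac f2$ distinct vertices $ABE^j$, which is too many. So $G=E$. There are more than eight vertices of each of the types $D^2E$ and $ABC$, so each type has a matched vertex. The first gives $|GF|=|GB|=\ell$, and parity at the second gives $|DF|=\ell$.

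Let $j=1$. At some $D^2$-vertex both edges $DA$ are matched, so at least two of the three lengths in \eqref{eq} equal $\ell$. Suppose the third does not.

If $|DF|\ne\ell$, let $m$ count the rays $D|D$ on which $DA$ faces $DF$. They are unmatched, so $m\le4$, and each puts a corner $F$ at a half vertex. Every other ray $D|D$ has $DF$ matched with $DF$, and gives two free corners $F$. So there are at least $f-m>\frac f2$ free corners, which is too many.

If $|FG|\ne\ell$, then by parity no $D^2$-vertex and no $AB$-vertex is matched. This gives too many fault ends.

If $|GB|\ne\ell$, then at $D^2G$ the edge $GB$ cannot face $DA$, so it faces $DF$. Hence every ray $D|D$ has $DA$ matched with $DF$. This gives $\frac f2$ vertices $ABF$. By parity, neither $ABF$ nor $D^2G$ can be matched. So $f=16$, there is no $D^2G$, and all fault ends lie at these eight vertices $ABF$. They and the eight vertices $D^2F$ use all the corners $F$. A half vertex therefore consists of corners $G$, and its ray is matched. That ray ends in $B|B$ or $F|F$, both of which are impossible.

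This proves \eqref{eq}. A fault must now have a long edge $AB$, so $|AB|\ge2\ell$. Lemma \ref{geo1}, with $G,F,D,A,B$ in place of $E,P,D,Q,R$, gives $F>B>A$. Since $A+B>1$, we get $F>\frac12$. So $F=C$, $G=E$ and $j\ge2$.

All rays at $D^2E$ are matched. The edge $CD$ of a free corner $C$ therefore shows that this corner is consecutive with another $C$, as it cannot be consecutive with $A$ or $B$. Since $2C>1$, it is not at a half vertex. So only $E$ is loose, and Lemma \ref{core} gives the final contradiction.
\end{proof}

Propositions \ref{p1}--\ref{p7} prove Theorem \ref{thm2}.

\section{Some non-edge-to-edge tilings by concave pentagons}\label{last}

Theorem \ref{thm2} fails for concave tiles. For $n\ge3$ and small $h>0$, take a closed zigzag of $2n$ equal arcs around the equator, with its vertices alternately at latitudes $h$ and $-h$. On each ascending arc mark the point at latitude $\frac h2$, and join it to the north pole. This divides the region north of the zigzag into $n$ congruent pentagons, each with one reflex angle. The half turn about the midpoint of an ascending arc carries them to a tiling of the southern region. The marked points are half vertices. The angle of the zigzag varies continuously and strictly with $h$, so it is irrational for all but countably many $h$. Thus there are non-edge-to-edge tilings by congruent concave pentagons with an irrational angle for every even $f\ge6$.

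For convex pentagons, Theorem \ref{thm2} leaves one question. Is there a non-edge-to-edge tiling with five linearly independent vertex types? All the angles of such a tile would be rational in degrees. A negative answer would make the flipped subdivisions the only non-edge-to-edge tilings of the sphere by congruent convex pentagons.

\end{document}
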